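# Structure and tidal deformability of stable hybrid stars for an arbitrary equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radii and tidal deformabilities of hybrid stars are usually compared one model and one parameter set at a time. We prove a comparison that holds in general relativity for every barotropic equation of state, with any finite number of first-order phase transitions. Let a radially stable star have a higher central pressure than a second star of the same matter, and a mass $\theta\ge1$ times as large. Then its radius is at most $\theta^{1/3}$ times, and its tidal deformability at most $\theta^{-10/3}$ times, that of the second star. Both exponents are optimal, and an explicit relativistic factor strengthens the second bound. The stars may lie on disconnected branches, so the denser of two stable mass twins is always smaller and less deformable. Along a stable branch, $d\ln\Lambda/d\ln M\le-10/(3\sqrt{1-2M/R})$, and the heaviest star is the most compact. We apply the results to hybrid stars in the field correlator method.

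## I. INTRODUCTION

Whether heavy neutron stars contain quark matter is tested mainly by comparing stars of different masses. A binary merger involves two tidal deformabilities, and X-ray observations give radii near $1.4M_\odot$ and $2M_\odot$. It is therefore important to know which relations between two stars follow from their common equation of state (EOS), and which depend on the model.

Khanmohamadi, Moshfegh and Atashbar Tehrani [1] joined a lowest-order constrained variational (LOCV) hadronic EOS to quark matter described by the field correlator method (FCM). They computed stars on a grid of values of the gluon condensate $G_2$ and the quark-antiquark potential $V_1$. They found stable hybrid stars up to $2.04M_\odot$, with radii and tidal deformabilities compatible with GW170817 and NICER. More generally, a hybrid branch can be connected to the hadronic branch or separated from it by unstable configurations [2,3].

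The known relations between two stars rest largely on numerical surveys. De et al. [4] used $\Lambda_{\rm heavy}/\Lambda_{\rm light}\simeq q^6$, where $q\le1$ is the mass ratio. Zhao and Lattimer [5] bounded this ratio by $q^{n}$ over a set of piecewise polytropes, with $n\simeq5.6$ for GW170817, and found wider ranges with a phase transition. Models with twin stars can even reverse the order of the deformabilities [6]. Kurkela and Malik [7] obtained $R_{2.0}\le1.16R_{1.4}-1.1$ km from causality and chiral effective field theory, by fitting an extremal family checked against a large ensemble. Sun and Lattimer [8] studied causal limits on a single star of given mass.

Rezzolla and Ecker [9] conjectured that the star of maximum mass is also the most compact. They verified this for special solutions and sampled EOSs. The obstacle they identified to a general proof is the size of $d\ln R/d\ln M$.

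In this paper we prove optimal power-law bounds relating two stars. They need no nuclear input, limit on the sound speed or parametrization, and they hold across unstable gaps between branches. The estimates of Refs. [5,7] are tighter within their narrower classes of EOSs, but our exponents cannot be improved in general. The bounds cover all values of $G_2$ and $V_1$ at once, and they prove the conjecture of Ref. [9] on every stable branch.

Section II states the assumptions on the EOS, and Sec. III treats equilibrium and radial stability. The main result is stated in Sec. IV A, proved in Secs. IV B and IV C, and applied in Sec. IV D. Section V concludes.

## II. HADRONIC PHASE AND QUARK MATTER

We assume that the energy density $\epsilon(p)$ is nondecreasing, positive for $p>0$, and piecewise continuously differentiable with finitely many jumps. We also assume that

$$\tau(p)=-\int_0^p\frac{dp'}{\epsilon(p')+p'}\tag{1}$$

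is finite. A nonzero surface density is allowed. All stars are static and spherical, with a regular center and a finite radius.

The monotonicity of $\epsilon(p)$ expresses thermodynamic stability, that is, convexity of the pressure in the baryon chemical potential $\mu_B$. At zero temperature the FCM pressure is that of free quarks with chemical potentials shifted by $V_1/2$, minus a constant proportional to $G_2$ [1]. It is convex. Imposing charge neutrality, which minimizes over the electron chemical potential, preserves convexity. So does the Maxwell construction, which takes the larger of two pressures. The FCM joined to any thermodynamically stable hadronic and crustal EOS is therefore covered, as are mixed phases and crossovers.

## III. EQUILIBRIUM AND RADIAL STABILITY

We set $G=c=1$ and write $g_{tt}=-e^{2\Phi}$ and $C=M/R$. Following Lindblom [10], we use $\tau$ as the independent variable and denote $d/d\tau$ by a dot. It increases outward and vanishes at the surface, and $\dot\Phi=1$. Two stars have the same $p$ and $\epsilon$ at the same $\tau$. The Tolman-Oppenheimer-Volkoff (TOV) equations are

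$$\dot r=\frac{r(r-2m)}{m+4\pi r^3p},\qquad \dot m=4\pi r^2\epsilon\,\dot r .\tag{2}$$

Define

$$\hat\epsilon=4\pi\epsilon,\quad \hat p=4\pi p,\quad E=r^2\hat\epsilon,\quad P=r^2\hat p,\quad \beta=\frac mr,\quad D=\frac m{r^3},\quad N=\sqrt{1-2\beta},$$

$$\sigma=\frac{\beta+P}{N},\qquad \alpha=\frac{\sigma^2}{r^2},\qquad K=N+\sigma,\qquad \kappa=\frac{E+3P}{\sigma}.$$

The combination $K$ goes back to Bondi [11] and satisfies $K^2=1+\sigma^2+2P$. Since $\epsilon$ does not increase outward, $3D\ge\hat\epsilon$. Direct differentiation gives $\dot r=rN/\sigma$ and

$$\dot D=-\frac{(3D-\hat\epsilon)(r^{-2}-2D)}{D+\hat p},\qquad \frac{\dot m}{m}=\frac{\hat\epsilon\,(1-2\beta)}{\beta(D+\hat p)},\qquad \frac{\dot N}{N}=1-\frac{\hat\epsilon+\hat p}{D+\hat p},\tag{3}$$

$$\dot\sigma=\kappa-K,\qquad \dot K=\frac{2P-\sigma^2}{\sigma},\qquad \dot\alpha=2(\hat\epsilon+\hat p)-2\alpha-4D .\tag{4}$$

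Radial stability is defined by the usual energy criterion [12]. Put

$$g=\frac{e^{\Phi}}{N}\frac{d\Phi}{dr},\qquad A=\frac{e^\Phi(1+2P)}{r^2N^5}.$$

Displacing the isobars by $\eta(r)$ changes the mass inside $r$ by $u_\eta(r)=\int_0^r4\pi r'^2\eta\,|d\epsilon|$. Up to a positive factor, minus the second variation of the baryon number at fixed total mass is

$$\mathcal E[\eta]=\int4\pi r^2g\,\eta^2\,|d\epsilon|-\int A\,u_\eta^2\,dr .\tag{5}$$

A star is *stable* if $\mathcal E>0$ for every nontrivial $\eta$ with $r\eta$ bounded and $u_\eta=0$ outside the star. A density jump, including one at the surface, enters as a point mass of $|d\epsilon|$. The phases thus remain in equilibrium at an interface, which is the case of rapid conversion [13]. This is the notion of stability behind the usual mass-radius criterion, used in Refs. [1-3].

Let $(\delta r,\delta m)$ solve Eqs. (2) linearized at fixed $\tau$. In terms of $w=g\,\delta r$ and $u=\delta m-E\,\delta r$, the linearized equations are

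$$dw=-A\,u\,dr,\qquad du=4\pi r^2\delta r\,|d\epsilon| .\tag{6}$$

From now on $\delta$ refers to the solution with $w=1$ and $u=0$ at the center. It exists by iteration, since $g\sim r$ and $A\sim r^{-2}$ there, and it describes an increase of the central pressure. Put

$$Y=\frac{\delta r}{r},\qquad Z=\frac{\delta D}{D},\qquad \Pi=\frac{\delta\alpha}{2\alpha}.$$

A stable star has the following three properties.

- **(S1)** $\delta M>0$.
- **(S2)** $Y>0$ on an interval starting at the center, and $Y\le0$ on the rest of the star, if any remains.
- **(S3)** $\Pi\ge Y$ wherever $Y>0$.

The first two follow from the classical node argument (see Ref. [14], and Ref. [15] for rigorous turning-point theory). The function $u$ first becomes nonzero with positive sign. Suppose that it later returns to zero, or jumps past zero, at $r_0\le R$. Take $\eta=\delta r$ for $r<r_0$ and $\eta=0$ for $r>r_0$. At $r_0$ take $\eta=\vartheta\,\delta r$, with $\vartheta\in[0,1]$ chosen so that $u_\eta$ vanishes beyond $r_0$. Integration by parts gives $\int w\,du_\eta=\int Au_\eta^2dr$, and hence

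$$\mathcal E=(\vartheta^2-\vartheta)\,\big[4\pi r^2g\,\delta r^2\,|\Delta\epsilon|\big]_{r_0}\le0 ,$$

where $\Delta\epsilon$ is the jump at $r_0$, if any. This contradicts stability. Thus $u\ge0$, its exterior value $\delta M$ is positive, and $w$ is nonincreasing. This proves (S1) and (S2).

For (S3), Eqs. (2) and (6) give

$$mZ=\int_0^r4\pi r'^3\,[Y(r')-Y(r)]\,|d\epsilon|,\qquad r\frac{dY}{dr}=-\frac{2(Y+\beta Z)}{N^2}-\frac{DZ}{D+\hat p}.\tag{7}$$

Near the center $Y\sim r^{-2}$ and $Z=o(Y)$, so $Y$ decreases. As long as $Y$ has been decreasing, the first equation gives $Z\ge0$. The second then keeps $dY/dr$ strictly negative while $Y>0$. Hence $Z\ge0$ wherever $Y>0$. Since $\sqrt\alpha=r(D+\hat p)/N$, we have there

$$\Pi=Y+\frac{DZ}{D+\hat p}+\frac{\beta(Z+2Y)}{N^2}\ge Y .$$

## IV. RESULTS

### A. Comparison of two stars

**Theorem.** *Let stars 1 and 2 have the same EOS, satisfying the assumptions of Sec. II. Suppose that $p_{c1}<p_{c2}$, that $\theta=M_2/M_1\ge1$, and that star 2 is stable. Then*

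$$\frac{m_2(p)}{M_2}\ge\frac{m_1(p)}{M_1}\qquad(0\le p<p_{c1}),\tag{8}$$

$$R_2\le\theta^{1/3}R_1,\tag{9}$$

$$\frac{\Lambda_2}{\Lambda_1}\le\theta^{-10/3}\left[\frac{1+\sqrt{1-2\theta^{2/3}C_1}}{1+\sqrt{1-2C_1}}\right]^{10}\le\theta^{-10/3}.\tag{10}$$

*If $\theta=1$, then $R_2<R_1$ and $\Lambda_2<\Lambda_1$.*

Here $m(p)$ is the mass inside the isobar $p$. Nothing is assumed about the stability of star 1 or of the configurations between the two stars. At the hadron-quark transition pressure, Eq. (8) orders the mass fractions of the quark cores.

By (S1), the mass increases with $p_c$ along a stable branch, so the theorem applies to any two stars on it. Wherever the derivatives exist,

$$\frac{d\ln R}{d\ln M}\le\frac13,\qquad \frac{d\ln C}{d\ln M}\ge\frac23,\qquad \frac{d\ln\Lambda}{d\ln M}\le-\frac{10}{3\sqrt{1-2C}}.\tag{11}$$

Stars of constant density give equality in Eq. (9). For them $\Lambda=(2C^5)^{-1}[1-40C/7+O(C^2)]$ [16], so

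$$\frac{d\ln\Lambda}{d\ln M}=-\frac{10}3\left[1+\frac87C+O(C^2)\right].$$

The exponents $1/3$ and $10/3$ are therefore optimal. They remain optimal among causal EOSs, because stars with $p=(\epsilon-\epsilon_0)/3$ become homogeneous as $p_c\to0$. We do not claim that the relativistic factor is optimal: its first-order coefficient in Eq. (11) is $1$, against $8/7$ for constant density.

### B. Hybrid star structure

The main step is to show that

$$m_1(p)<m_2(p)\qquad(0<p<p_{c1}).\tag{12}$$

The two stars can be far apart, so this does not follow by linearization. We instead use convexity of the TOV equations, in two different sets of variables, to compare their finite difference with the linearized solution of star 2.

Write $\Delta$ for the value in star 1 minus that in star 2 at equal $\tau$. By uniqueness for Eqs. (2), $(\Delta r,\Delta m)$ never vanishes. At the center of star 1 both components are negative. Since $\partial\dot r/\partial m<0$ and, for $p>0$, $\partial\dot m/\partial r>0$, their signs can change only in the order

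$$(-,-)\to(+,-)\to(+,+)\to(-,+)\to(-,-).\tag{13}$$

Suppose that Eq. (12) fails. The pair then enters $(+,+)$, and it must leave again because $\Delta m\le0$ at the surface. So there are $\tau_a<\tau_b<0$ with $\Delta r=0$ at both, $\Delta r>0$ between them, and $\Delta m(\tau_a)<0<\Delta m(\tau_b)$. We exclude both possible signs of $Y(\tau_b)$, where $\delta$, $Y$ and $\Pi$ refer to star 2.

**First case: $Y(\tau_b)>0$.** By (S2) and (S3), $\Pi\ge Y>0$ on $[\tau_a,\tau_b]$. In the variables $v=1/r$ and $\alpha$, the TOV equations are

$$\dot v=v-\frac{vB}{\sqrt\alpha},\qquad \dot\alpha=2(\hat\epsilon+3\hat p)+2\alpha-4B\sqrt\alpha,\qquad B=\sqrt{\alpha+2\hat p+v^2}.\tag{14}$$

Let unlabeled quantities belong to star 2, and write

$$v_1=(1-b)v,\qquad \alpha_1=(1+2a)\alpha,\qquad \gamma=\sqrt{1+2a},$$

so that $0\le b<1$. The ratio $h=B_1/B$ and its linearization $h_0$ are

$$h=\sqrt{c_1\gamma^2+c_2+c_3(1-b)^2},\qquad h_0=1+c_1a-c_3b .$$

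The weights $(c_1,c_2,c_3)=(\alpha,2\hat p,v^2)/B^2$ are nonnegative and sum to one.

The differences $\Delta v$ and $\Delta\alpha$ obey the linearization of Eqs. (14), with the additional terms $-vBJ_1/\sqrt\alpha$ and $-4B\sqrt\alpha\,J_2$ respectively, where

$$J_1=\frac{(1-b)h}{\gamma}-(h_0-a-b),\qquad J_2=h\gamma-(h_0+a).$$

The Wronskian $W=\delta v\,\Delta\alpha-\delta\alpha\,\Delta v=2v\alpha(b\Pi-aY)$ therefore satisfies

$$\dot W=tW+2vB\sqrt\alpha\,(\Pi J_1+2YJ_2),\tag{15}$$

where $t$ is the trace of the linearized system.

We need the inequality

$$aJ_1+2bJ_2\ge0\qquad(0\le b<1,\ a\ge b).\tag{16}$$

Its left side is concave in the weights, because $h$ is concave and has a nonnegative coefficient. It is thus enough to check the three vertices.

- For $c_1=1$, $J_1=J_2=0$.
- For $c_2=1$, the left side is $J=a[(1-b)/\gamma-1+a+b]+2b(\gamma-1-a)$, which is linear in $b$. It equals $a(1/\gamma-1+a)\ge0$ at $b=0$, and $3a[(1+a)/\gamma-1]\ge0$ at $b=a$.
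- For $c_3=1$, the left side is $(1-b)J+ab(a-b)\ge0$.

At fixed $r$ and $p$, $\alpha$ increases with $m$. Hence $W(\tau_a)>0>W(\tau_b)$. On the compact subset of $[\tau_a,\tau_b]$ where $W\le0$, we have $a\ge b\Pi/Y\ge b$. There $a$ is also bounded away from zero, since $(a,b)\ne(0,0)$. On this set,

$$\Pi J_1+2YJ_2=\frac{\Pi}{a}(aJ_1+2bJ_2)-\frac{J_2W}{v\alpha a},$$

so Eqs. (15) and (16) give $\dot W\ge-{\rm const}\,|W|$. By Gronwall's inequality, $W$ cannot pass from zero to a negative value. This is a contradiction.

**Second case: $Y(\tau_b)\le0$.** By (S2), $\delta r\le0$ on $[\tau_b,0]$. Define $\tilde m\in(0,r/2)$ by

$$K=\frac{1-\tilde m/r}{\sqrt{1-2\tilde m/r}}.$$

It increases with $m$ at fixed $r$ and $p$, and it equals $m$ at $p=0$. Put

$$L=r\Big(\frac r{\tilde m}-2\Big),\qquad z=\frac{2\hat p\,r^2L}{\tilde m}=1-\frac{\sigma^2}{K^2-1}\in[0,1).$$

The equations for $\dot r$ and $\dot K$ become

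$$\dot r=\frac{L+r}{\sqrt{1-z}}-r,\qquad \dot{\tilde m}=2\hat p\,rL\left[\frac{2L}{\sqrt{1-z}}+r\,\frac{(1-z)^{-1/2}-1}{z}\right].\tag{17}$$

At fixed $p$, consider a straight segment in the region $r>2\tilde m$ that starts at star 2, with $r$ nonincreasing and $\tilde m$ nondecreasing. Along it, $r$ and $1/\tilde m$ are nonnegative, nonincreasing and convex. Sums and products preserve these three properties, so $r/\tilde m-2$, $L$ and $z$ have them too. The two functions of $z$ in Eqs. (17) are power series with positive coefficients. Both right-hand sides are therefore convex along the segment, and $\partial\dot{\tilde m}/\partial r\ge0$.

Since $\delta r\le0$, the last inequality gives $d(\delta\tilde m)/d\tau\le(\partial\dot{\tilde m}/\partial\tilde m)\,\delta\tilde m$. Together with $\delta\tilde m(0)=\delta M>0$, this implies $\delta\tilde m>0$ on $[\tau_b,0]$.

Just after $\tau_b$ we have $\Delta r<0<\Delta\tilde m$. While this holds, convexity shows that $\Delta r$ and $\Delta\tilde m$ obey the linearization of Eqs. (17) with nonnegative additional terms $J_r$ and $J_m$. For $\tilde W=\Delta r\,\delta\tilde m-\Delta\tilde m\,\delta r$, with $\tilde t$ the trace of the linearized system, we obtain

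$$\dot{\tilde W}=\tilde t\,\tilde W+J_r\,\delta\tilde m-J_m\,\delta r\ge\tilde t\,\tilde W,\qquad \tilde W(\tau_b)\ge0 .$$

Hence $\tilde W\ge0$. The pair cannot reach $\Delta\tilde m=0$, where $\tilde W$ would be negative. It cannot return to $\Delta r=0$ either, because $\Delta\dot r<0$ there. Thus $\Delta\tilde m>0$ up to and including the surface, which means $M_1>M_2$. This contradiction proves Eq. (12).

**Mean densities.** We next show that $D_2\ge D_1$ at equal pressure. Where $r_1\ge r_2$, this follows from Eq. (12). By Eq. (13), the remaining points form an interval starting at the center of star 1, where $D_1=\hat\epsilon/3\le D_2$. On this interval, replacing $r_1$ by $r_2$ in the first of Eqs. (3) can only increase $\dot D_1$. The comparison principle for that scalar equation gives $D_1\le D_2$. At the surface this is Eq. (9).

Since $\beta^3=m^2D$, we also have $\beta_2\ge\beta_1$. The second of Eqs. (3) now shows that $m_2/m_1$ is nonincreasing outward. It is therefore at least $\theta$, which is Eq. (8).

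**Gravitating mass.** The tidal problem involves the Tolman-Komar mass $M_K=re^\Phi\sigma$, which equals $M$ at and outside the surface. With $D_K=M_K/r^3$, we have

$$\frac{\dot M_K}{M_K}=\frac{\hat\epsilon+3\hat p}{\alpha},\qquad D_K=(D+\hat p)\frac{e^\Phi}{N},\qquad \frac{\dot D_K}{D_K}=\frac{E-3\beta}{\sigma^2}\le0 .\tag{18}$$

At the surface $\alpha=\beta D/N^2$, so $\alpha_2\ge\alpha_1$ there. By Eqs. (4), $e^{2\tau}(\alpha_2-\alpha_1)$ is nonincreasing, so $\alpha_2\ge\alpha_1$ throughout. Equations (18) then give $M_{K2}\ge\theta M_{K1}$ at equal pressure.

By the third of Eqs. (3), $N_2/N_1$ is nondecreasing outward. It is thus at most its surface value $e^{\Phi_2-\Phi_1}$, which is independent of $\tau$. Hence $D_{K2}\ge D_{K1}$ at equal pressure.

Regarding the masses as functions of radius, we conclude that

$$m_2(\theta^{1/3}r)\ge\theta\,m_1(r),\qquad M_{K2}(\theta^{1/3}r)\ge\theta\,M_{K1}(r)\qquad(r>0).\tag{19}$$

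To see this, let $r\le R_1$ lie on the isobar $p$ of star 1. By Eq. (8), star 2 encloses the mass $\theta m_1(r)$ at some radius $r'\le r_2(p)$. Since $D$ is nonincreasing outward, $D_2(r')\ge D_2(p)\ge D_1(p)$, so $r'^3\le\theta r^3$. The same argument applies to $M_K$ and $D_K$. For $r>R_1$, both sides equal $M_2$ by Eq. (9).

### C. Tidal deformability

The static quadrupole perturbation $H$ of the metric is governed by the equation for $y=d\ln H/d\ln r$ [17],

$$r\frac{dy}{dr}+y^2+\frac{(1+P-E)y+5E+9P-6-4\sigma^2}{N^2}-\frac{4\pi r^3}{\beta+P}\frac{d\epsilon}{dr}=0,\qquad y(0)=2 .\tag{20}$$

At a density jump, $y-E/(\beta+P)$ is continuous. Far from the star, the leading terms of the growing and decaying parts of $H$ are in the ratio $r^2:3\Lambda M^5/r^3$.

**Removing the sound speed.** Introduce $x$ by $dx=dr/(rN)$, normalized so that $r=M(1+\cosh x)$ outside the star:

$$x(r)=\ln\frac{2r}{M}-\int_r^\infty\Big(\frac1N-1\Big)\frac{d\bar r}{\bar r}.\tag{21}$$

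The center is at $x=-\infty$. From here on a prime denotes $d/dx=\sigma\,d/d\tau$. We have $N'=\beta-E$ and $1+P-\beta=NK$, and differentiating $\kappa$ gives

$$\frac{4\pi r^2\epsilon'}{\sigma}=\kappa'+\kappa^2-3K\kappa+5E+9P .$$

Equation (20) thus becomes

$$(Ny)'+(Ny)^2+KNy=6+4\sigma^2+\kappa'+\kappa^2-3K\kappa .$$

The function $T=Ny+2K-\kappa$ is continuous at density jumps. Using $K'=K^2-1-2\sigma^2$, we find

$$T'=4-T^2-(2\kappa-3K)T,\qquad T(-\infty)=1 .\tag{22}$$

Now put $\zeta=M_K/M$ and $U=M/(re^\Phi)$. Then $\sigma=\zeta U$, $\kappa=\zeta'/\zeta$ and $K=-U'/U$. With $T=\psi'/\psi$, the whole problem reduces to

$$U''=U+2\zeta^2U^3,\qquad (f\psi')'=4f\psi,\qquad f=\zeta^2U^3 .\tag{23}$$

Here $\psi\propto H/(\sigma U)$. In the Newtonian limit it is the ellipticity of the isobars, and its equation is Clairaut's. Outside the star,

$$\zeta=1,\qquad U=\frac1{\sinh x},\qquad \psi=\sinh^4x\left[1+15\Lambda\int_x^\infty\frac{d\bar x}{\sinh^5\bar x}\right].\tag{24}$$

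This fixes the normalization of $\psi$. The factor 15 follows from the behavior of $H$ stated above.

Thus $\Lambda=\Lambda[\zeta]$ depends only on the nondecreasing profile $\zeta(x)$. We shall also apply Eqs. (22)-(24) to translates of a stellar profile, with $\sigma$, $\kappa$ and $K$ defined from $\zeta$ and $U$ as above.

**Monotonicity in the profile.** The equation for $U$ is equivalent to

$$U(x)=2e^{-x}+2\int_x^\infty\sinh(\bar x-x)\,\zeta^2U^3\,d\bar x .$$

Suppose that $\zeta_a\le\zeta_b$ and that $U_b$ exists for all $x$. Monotone iteration shows that $U_a$ exists and that $2e^{-x}\le U_a\le U_b$. In particular $f_a\le f_b$. Integrating the derivative of $f_b\psi_a\psi_b'-f_a\psi_b\psi_a'$ and using Eq. (24) gives

$$15(\Lambda_a-\Lambda_b)=\int_{-\infty}^\infty(f_b-f_a)(\psi_a'\psi_b'+4\psi_a\psi_b)\,dx .\tag{25}$$

By Eq. (22), $T$ cannot reach zero, so $\psi$ and $\psi'$ are positive. Hence $\Lambda_b\le\Lambda_a$, with equality only for identical profiles.

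**Ordering of the two profiles.** By Eq. (21),

$$x_1(r)-x_2(\theta^{1/3}r)=\frac23\ln\theta+\int_r^\infty\left[\frac1{N_2(\theta^{1/3}\bar r)}-\frac1{N_1(\bar r)}\right]\frac{d\bar r}{\bar r}.$$

The integrand is nonnegative by Eq. (19). For $r\le R_1$, the difference is therefore at least its value $s_*$ at $R_1$. The exterior solution gives

$$e^{-s_*}=\theta^{-2/3}\left[\frac{1+\sqrt{1-2\theta^{2/3}C_1}}{1+\sqrt{1-2C_1}}\right]^2 .\tag{26}$$

The second inequality in Eq. (19) and the monotonicity of $\zeta_2$ now imply

$$\zeta_2(x)\ge\zeta_1(x+s_*)\qquad\text{for all }x.\tag{27}$$

When $x+s_*$ lies outside star 1, both sides equal one.

**Effect of a translation.** Let $\zeta_s(x)=\zeta_1(x+s)$ for $0\le s\le s_*$. These profiles lie below $\zeta_2$, so their $U$ exists for all $x$. As $x\to-\infty$ we have $\sigma=O(e^{2x})$, $K\to1$ and $\kappa\to3$, so all boundary terms at the center vanish. We claim that

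$$\frac{d}{ds}\ln\Lambda[\zeta_s]\le-5 .\tag{28}$$

For these profiles define $P$ by $2P=K^2-1-\sigma^2$. Then $K'=2P-\sigma^2$, and

$$P'=2KP-\kappa\sigma^2,\qquad (4K-T)'=-(T+K)(4K-T)+16P+2\kappa T .$$

Integrating the first equation inward from the exterior gives $P\ge0$, and so $K\ge1$. Integrating the second outward gives $T<4K$. By Eq. (24), this also shows that $\Lambda>0$.

The function $\nu=\partial_s\ln U$ vanishes in the exterior and obeys

$$\nu''-2K\nu'=4\sigma^2(\kappa+\nu).$$

It is nonnegative by monotonicity in the profile, and it is bounded because $\sigma^2=O(e^{4x})$. Moreover,

$$(\nu'+2P)'=2K(\nu'+2P)+2\sigma^2(\kappa+2\nu),$$

so integration inward gives $\nu'+2P\le0$. For $\chi=K+\nu$, we conclude that

$$\chi'\le-\sigma^2,\qquad \partial_s\ln f=2\kappa+3\nu=\frac{f'}f+3\chi .$$

Since $\kappa$ is bounded and piecewise continuous, we may pass to the derivative in Eq. (25). For any exterior point $X$,

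$$-15\frac{d\Lambda}{ds}=\int_{-\infty}^X(f'+3\chi f)(\psi'^2+4\psi^2)\,dx .$$

Equations (23) give the identities

$$[f(4\psi^2-\psi'^2)]'=f'(\psi'^2+4\psi^2),\qquad (f\psi\psi')'=f(\psi'^2+4\psi^2).$$

Integrating by parts, and using $\chi(X)=K(X)$ and $\chi'\le-\sigma^2$, we obtain

$$-15\frac{d\Lambda}{ds}\ge\big[f\psi^2(4-T^2+3KT)\big]_X+3\int_{-\infty}^X\sigma^2f\psi\psi'\,dx .\tag{29}$$

To bound the last integral, use $-K'\le\sigma^2\le K^2-1$ and $0<T<4K$. These give

$$\left(\frac{\sigma^2f\psi'^2}{4K^2}\right)'=\frac{\sigma^2f\psi\psi'}{4K^2}\left[8+T\Big(K-\frac{2K'}K\Big)\right]\le3\sigma^2f\psi\psi' .$$

At $X$ we have $\sigma^2=K^2-1$, and Eq. (29) becomes

$$-15\frac{d\Lambda}{ds}\ge\left[f\psi^2(4K-T)\left(\frac1K+\frac{3K^2+1}{4K^2}\,T\right)\right]_X .$$

Let $X\to\infty$. By Eq. (24), $f\psi^2(4K-T)\to15\Lambda$, $K\to1$ and $T\to4$. The right side tends to $75\Lambda$, which proves Eq. (28).

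Combining Eqs. (25), (27) and (28), we find

$$\Lambda_2\le\Lambda[\zeta_{s_*}]\le e^{-5s_*}\Lambda_1 .$$

With Eq. (26), this is Eq. (10).

Finally, let $\theta=1$. Then $R_2\ne R_1$, because $(\Delta r,\Delta m)$ does not vanish. The two profiles also differ, since $M$ and $\zeta$ determine $N=K-\sigma$, $r$ and $P$, and hence the central pressure. Both inequalities are therefore strict. This completes the proof of the theorem.

### D. Observational constraints and the FCM

**Maximum compactness.** Apply Eq. (9) to stable stars approaching the maximum mass from lower central pressures. Every lighter star of lower central pressure then satisfies

$$C\le(M/M_{\max})^{2/3}\,C(M_{\max}).$$

The same holds for the heaviest star of each stable branch. The conjecture of Ref. [9] is therefore true on every stable branch. It is true among all stable stars whenever the heaviest one terminates the densest stable branch. We make no claim about a denser branch whose stars are all lighter.

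**Binaries.** For two stable stars with a common EOS, either

$$\Lambda_{\rm heavy}\le q^{10/3}\Lambda_{\rm light}\quad\text{and}\quad R_{\rm heavy}\le q^{-1/3}R_{\rm light},\tag{30}$$

or the heavier star has the lower central pressure. In the second case the stars lie on different stable branches, as in the examples of Ref. [6]. Within our assumptions, a measured violation of Eq. (30) therefore establishes a disconnected branch, even if $\Lambda_{\rm heavy}<\Lambda_{\rm light}$.

If the $2M_\odot$ star has the higher central pressure, then $R_{2.0}\le1.127R_{1.4}$ and $\Lambda_{2.0}\le0.305\Lambda_{1.4}$. The GW170817 limit $\Lambda_{1.4}\le800$ used in Ref. [1] then implies $\Lambda_{2.0}\le244$.

**FCM hybrid stars.** Table I uses the transition data of Ref. [1] at $G_2=0.006\ {\rm GeV}^4$. We first locate the stable branches with Seidov's criterion [2,18]. If the hadronic star at onset is stable, a sufficiently small quark core is stable for $\mathcal S<3/2$ and unstable for $\mathcal S>3/2$, where

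$$\mathcal S=\frac{\epsilon_Q}{\epsilon_H+p_t}=\frac{\epsilon_Q}{\mu_B\rho_H}.$$

Here $H$ and $Q$ label the two phases at the transition pressure $p_t$, and $\rho_H$ is the hadronic baryon density.

| $V_1$ (GeV) | $\mu_B$ (MeV) | $\rho_H/\rho_0$ | $\epsilon_Q$ (MeV fm$^{-3}$) | $M_{\max}/M_\odot$ | $\mathcal S$ | Upper bound on $\Lambda(M_{\max})$ |
|---|---|---|---|---|---|---|
| 0 | 1072.1 | 2.09 | 565.7 | 1.41 | 1.58 | – |
| 0.05 | 1281.1 | 3.26 | 911.0 | 1.83 | 1.36 | 154 |
| 0.07 | 1363.5 | 3.62 | 1088.4 | 1.99 | 1.38 | 107 |
| 0.08 | 1403.3 | 3.78 | 1182.5 | 2.04 | 1.39 | 96 |
| 0.09 | 1441.8 | 3.92 | 1278.6 | 2.09 | 1.41 | 86 |
| 0.10 | 1479.4 | 4.07 | 1377.2 | 2.13 | 1.43 | 80 |
| 0.12 | 1551.6 | 4.33 | 1580.3 | 2.19 | 1.47 | 70 |

TABLE I. The first five columns are from Ref. [1], with $\rho_0=0.16\ {\rm fm}^{-3}$. The last column is Eq. (10) for the hadronic reference star of Ref. [1], with $M_1=1.4M_\odot$, $R_1=12.42$ km and $\Lambda_1=470$. That star does not occur for $V_1=0$. The last two columns are arithmetic on published values and inherit their accuracy.

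For $V_1=0$, $\mathcal S>3/2$. The stable hybrid branch found in Ref. [1] is then separated from the hadronic one, and the theorem compares stars across the gap.

For $V_1=0.09$ to $0.12$ GeV, Ref. [1] inferred instability from an apparent cusp in the mass-radius curve. Its data give $\mathcal S<3/2$, however. Provided the hadronic stars at onset are stable, as the steady rise of the listed masses with $\mu_B$ indicates, this model has stable hybrid stars with small cores up to about $2.19M_\odot$, rather than $2.04M_\odot$. Stability alone therefore does not select $V_1\simeq0.08$ GeV. This correction uses only the known criterion. Very short connected branches of this kind are discussed in Refs. [2,3].

The bounds in the last column do not depend on the quark model. They hold at the listed masses for every continuation of the EOS above the central pressure of the reference star.

## V. CONCLUSION

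We have proved that a stable relativistic star has at least the mean density of every star of the same matter with lower central pressure and no greater mass. Its value of $\Lambda M^{10/3}$ is no larger, and each isobar encloses at least as large a fraction of its mass. The exponents are optimal, and the result holds through first-order transitions and across unstable gaps.

It follows that stable mass twins are ordered in both radius and tidal deformability, and that compactness increases along every stable branch. Equation (30) gives a test for disconnected branches that uses no model of dense matter.

The theorem concerns nonrotating, isotropic, barotropic stars that are stable when the phases stay in equilibrium. It does not cover a denser star that is stabilized only by slow phase conversion. The best possible relativistic factor in Eq. (10) remains open.

## References

[1] S. Khanmohamadi, H. R. Moshfegh and S. Atashbar Tehrani, arXiv:2006.01019.

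[2] M. G. Alford, S. Han and M. Prakash, Phys. Rev. D **88**, 083013 (2013), arXiv:1302.4732.

[3] M. G. Alford, G. F. Burgio, S. Han, G. Taranto and D. Zappalà, Phys. Rev. D **92**, 083002 (2015), arXiv:1501.07902.

[4] S. De et al., Phys. Rev. Lett. **121**, 091102 (2018).

[5] T. Zhao and J. M. Lattimer, Phys. Rev. D **98**, 063020 (2018), arXiv:1808.02858.

[6] J.-E. Christian, A. Zacchi and J. Schaffner-Bielich, arXiv:1809.03333; G. Montaña, L. Tolos, M. Hanauske and L. Rezzolla, arXiv:1811.10929.

[7] A. Kurkela and T. Malik, arXiv:2606.25186.

[8] B. Sun and J. M. Lattimer, arXiv:2612.43228.

[9] L. Rezzolla and C. Ecker, arXiv:2510.12870.

[10] L. Lindblom, Astrophys. J. **398**, 569 (1992).

[11] H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964).

[12] B. K. Harrison, K. S. Thorne, M. Wakano and J. A. Wheeler, *Gravitation Theory and Gravitational Collapse* (University of Chicago Press, 1965); S. Chandrasekhar, Astrophys. J. **140**, 417 (1964).

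[13] J. P. Pereira, C. V. Flores and G. Lugones, Astrophys. J. **860**, 12 (2018).

[14] J. M. Bardeen, K. S. Thorne and D. W. Meltzer, Astrophys. J. **145**, 505 (1966).

[15] M. Hadžić and Z. Lin, Commun. Math. Phys. **387**, 729 (2021). For smooth EOSs, the sign of $d(M/R)/dp_c$ enters their count of unstable modes.

[16] T. K. Chan, Y.-H. Sham, P. T. Leung and L.-M. Lin, Phys. Rev. D **91**, 044017 (2015).

[17] T. Hinderer, Astrophys. J. **677**, 1216 (2008); T. Damour and A. Nagar, Phys. Rev. D **80**, 084035 (2009); J. Takátsy and P. Kovács, Phys. Rev. D **102**, 028501 (2020).

[18] Z. F. Seidov, Sov. Astron. **15**, 347 (1971); L. Lindblom, Phys. Rev. D **58**, 024008 (1998).
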